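\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\kil}{\mathcal{K}}
\newcommand{\ol}{\overline}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title[Invariant subspaces in multiplicity two]{A short proof of the
classification of invariant subspaces for $C_0$ operators with
multiplicity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clou\^atre proved that an invariant subspace $M$ of a $C_0$ operator $T$
with multiplicity two is determined up to quasisimilarity by the Jordan
models of $T|M$ and $T_{M^\perp}$, and he found a canonical form for $M$.
We obtain both results from an explicit $2\times 2$ change of coordinates.
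\end{abstract}
\maketitle

\section{Introduction}
A \textit{quasiaffinity} is a bounded operator that is injective and has
dense range. Operators $T$ and $T'$ on Hilbert spaces $\hil$ and $\hil'$
are \textit{quasisimilar}, written $T\sim T'$, if there are
quasiaffinities $X:\hil\to\hil'$ and $Y:\hil'\to\hil$ with $XT=T'X$ and
$YT'=TY$. Closed invariant subspaces $M$ for $T$ and $M'$ for $T'$ are
\textit{quasisimilar}, written $M\sim M'$, if $X$ and $Y$ can be chosen so
that also $\ol{XM}=M'$ and $\ol{YM'}=M$. Both relations are equivalence
relations. The problem of classifying the invariant subspaces of an
operator of class $C_0$ in this sense goes back to Bercovici \cite{B}. The
natural invariants are the quasisimilarity classes of the restriction
$T|M$ and of the compression $T_{M^\perp}=P_{M^\perp}T|M^\perp$.

For uniform Jordan operators, the first invariant suffices when the
multiplicity is finite (Bercovici and Tannenbaum \cite{BT}), and the two
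together always suffice (Bercovici and Smotzer \cite{BS1}). Cyclic
invariant subspaces of other Jordan operators are studied in \cite{BS2}.
Li and M\"uller \cite{LM} showed that the two invariants are not complete
for nilpotent operators of multiplicity three or more. Clou\^atre \cite{C}
proved that they are complete for every $C_0$ operator with multiplicity
two, and gave a canonical representative of each class. His proof, the
only one we know of, uses maximal vectors, the description of the
hyperinvariant subspaces of a Jordan operator, the splitting principle,
and the theory of determinants of $C_0$ operators.

We prove both of his results (Theorems \ref{canonical} and
\ref{classification}) without these tools. The idea is to lift the subspace
to $H^2\oplus H^2$ and change coordinates so that
\[
(\phi_0,\phi_1)\in L\subset \phi_0H^2\oplus\phi_1H^2
\]
for the lifted space $L$ and suitable inner functions $\phi_0,\phi_1$.
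Subtracting multiples of $(\phi_0,\phi_1)$ then leaves a subspace of
$0\oplus H^2$, which Beurling's theorem describes. So $L$ is the range of
a triangular matrix, and both Jordan models can be read from its entries.

Several ingredients are borrowed. The canonical space, the matrix algebra
$\A$, the generic row operation and the diagonal rescaling all occur in
\cite{C} (Theorem 4.2, Lemma 2.14, Theorem 3.1 and Proposition 4.1 of the
arXiv version), where part of the strategy is traced to \cite{BS2}.
Treating a matrix as invertible when its determinant is prime to a given
inner function is the idea behind Nordgren's quasi-equivalence \cite{N}.
Lemmas \ref{generic} and \ref{inverse} are known, and we include their
proofs. The simplification lies in Propositions \ref{models} and
\ref{reduction}, which replace Section 3 and Proposition 4.1 of \cite{C}.
No result of \cite{C} is used.

\section{Background and preliminaries}
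Our reference for operators of class $C_0$ is \cite{OTA}. An inner function
$\phi$ \textit{divides} $f\in H^2$, written $\phi\mid f$, if
$f\in\phi H^2$, and $\wedge$ denotes the greatest common inner divisor. We
normalize inner functions so that their first nonzero Taylor coefficient
is positive. Products and quotients preserve this normalization.

A completely nonunitary contraction $T$ on $\hil$ is of \textit{class
$C_0$} if $u(T)=0$ for some nonzero $u\in H^\infty$. Its
\textit{multiplicity} is the least number of vectors generating $\hil$ as
an invariant subspace. An operator intertwining two such contractions $T$
and $T'$ also intertwines $u(T)$ and $u(T')$. If $M$ is invariant for $T$,
we identify $M^\perp$ with $\hil/M$. Then $u(T)$ induces $u(T|M)$ on $M$
and $u(T_{M^\perp})$ on $\hil/M$. Similarly, we regard the Jordan block
$S(\theta)$ as multiplication by $z$ on $H^2/\theta H^2$. A \textit{Jordan
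operator} is a sum $\bigoplus_{j\geq0}S(\theta_j)$ with
$\theta_{j+1}\mid\theta_j$ for all $j$. We quote four classical results.

\begin{theorem}[\cite{OTA} Theorems 3.5.1 and 3.4.12]\label{jordan}
An operator of class $C_0$ on a separable space is quasisimilar to exactly
one Jordan operator, its Jordan model. If the multiplicity is at most two,
the model has the form $S(\theta_0)\oplus S(\theta_1)$.
\end{theorem}

\begin{theorem}[\cite{OTA} Proposition 2.4.9]\label{calculus}
Let $T$ be of class $C_0$ with $\theta(T)=0$, where $\theta$ is inner. If
$u\in H^\infty$ and $u\wedge\theta=1$, then $u(T)$ is a quasiaffinity.
\end{theorem}

\begin{theorem}[Sarason; \cite{OTA} Theorem 3.1.16]\label{sarason}
Every bounded operator intertwining two Jordan blocks is induced by
multiplication by a function in $H^\infty$.
\end{theorem}

\begin{theorem}[Beurling--Lax; \cite{SNF} Chapter V]\label{lax}
Every nonzero closed shift-invariant subspace of $H^2$ equals $\rho H^2$
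with $\rho$ inner. Every closed shift-invariant subspace of
$H^2\oplus H^2$ is the range of a matrix in $M_2(H^\infty)$.
\end{theorem}

From now on we fix inner functions $\theta_1\mid\theta_0$ and put
\[
\gamma=\theta_0/\theta_1,\qquad \kil=H^2\oplus H^2,\qquad
\kil_0=\theta_0H^2\oplus\theta_1H^2 .
\]
The Jordan operator $J=S(\theta_0)\oplus S(\theta_1)$ is multiplication by
$z$ on $\kil/\kil_0$. Its invariant subspaces are the quotients $L/\kil_0$,
where $L$ is closed, shift-invariant and contains $\kil_0$.

Call $u\in H^\infty$ \textit{regular} if $u\wedge\theta_0=1$. Products of
regular functions are regular, and regular factors can be cancelled: if $u$
is regular, $\phi\mid\theta_0$ and $\phi\mid uh$, then $\phi\mid h$. The
next lemma is a form of \cite[Theorem 3.1.14]{OTA}.

\begin{lemma}\label{generic}
If $f,g\in H^\infty$ and $f\wedge g\wedge\theta_0=1$, then $f+tg$ is regular
for all but countably many $t\in\C$.
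\end{lemma}
\begin{proof}
Let $\omega_t=(f+tg)\wedge\theta_0$. For $s\neq t$, the function
$\omega_s\wedge\omega_t$ divides $f$, $g$ and $\theta_0$, so it is $1$.
Hence the product of the $\omega_t$ over any finite set of indices divides
$\theta_0$. At a point $\lambda$ of the disc with $\theta_0(\lambda)\neq0$,
this gives
\[
\sum_t-\log|\omega_t(\lambda)|\leq-\log|\theta_0(\lambda)|<\infty .
\]
So for all but countably many $t$ we have $|\omega_t(\lambda)|=1$, and
therefore $\omega_t=1$.
\end{proof}

Let $\A$ be the algebra of matrices $G\in M_2(H^\infty)$ with
$G\kil_0\subset\kil_0$, that is, those whose upper right entry is divisible
by $\gamma$. Each $G\in\A$ induces an operator $\widehat G$ on
$\kil/\kil_0$ commuting with $J$. Theorem \ref{sarason}, applied to each
entry, shows that every operator commuting with $J$ arises in this way. The
adjugate matrix $G'$ of $G$ is also in $\A$, and
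\begin{equation}\label{adj}
\widehat{G'}\,\widehat G=\widehat G\,\widehat{G'}=(\det G)(J).
\end{equation}
In particular, $\widehat G$ is a quasiaffinity when $\det G$ is regular.

The following is essentially \cite[Proposition 4.1.13]{OTA}. The device of
perturbing a diagonal entry also appears in \cite[Proposition 2]{B2}.

\begin{lemma}\label{inverse}
Let $T$ on $\hil$ and $T'$ on $\hil'$ be of class $C_0$ with Jordan model
$J$, and let $X:\hil\to\hil'$ be a quasiaffinity with $XT=T'X$. Then there
are a bounded operator $Y:\hil'\to\hil$ and a regular function $u$ such
that $YT'=TY$, $YX=u(T)$ and $XY=u(T')$.
\end{lemma}
\begin{proof}
Suppose first that $T=T'=J$. Write $X=\widehat G$ with
$G=\left(\begin{smallmatrix}a&\gamma b\\c&d\end{smallmatrix}\right)$. The
function $\omega=\det G\wedge a\theta_1\wedge\theta_0$ divides every
$2\times2$ minor of
\[
\begin{pmatrix}a&\gamma b&\theta_0&0\\c&d&0&\theta_1\end{pmatrix},
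\]
so $\det(v,w)\in\omega H^1$ for all $v,w\in G\kil+\kil_0$. Since $X$ has
dense range, $G\kil+\kil_0$ is dense in $\kil$. By continuity
$1\in\omega H^1$, so $\omega=1$. By Lemma \ref{generic},
$u=\det G+ta\theta_1$ is regular for some $t$. Replacing $d$ by
$d+t\theta_1$ leaves $\widehat G$ unchanged and makes $\det G=u$. Now
\eqref{adj} applies.

In general, take quasiaffinities $A$ and $B$ with $AJ=TA$ and $BT'=JB$. The
first case gives $Z$ commuting with $J$ and a regular $u$ with
$Z(BXA)=u(J)$. Put $Y=AZB$, so that $YT'=TY$. Then $YXA=u(T)A$, which gives
$YX=u(T)$ by density. In turn $XYX=u(T')X$, which gives $XY=u(T')$.
\end{proof}

This lets us move subspaces along quasiaffinities, and it contains the easy
half of the classification. We write $X^{-1}M'$ for the preimage of $M'$.

\begin{proposition}\label{transfer}
Let $T,T',X$ be as in Lemma \ref{inverse}, and let $M$ and $M'$ be invariant
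for $T$ and $T'$ respectively. If $M'=\ol{XM}$ or $M=X^{-1}M'$, then
$M\sim M'$, $T|M\sim T'|M'$ and $T_{M^\perp}\sim T'_{M'^\perp}$.
\end{proposition}
\begin{proof}
Take $Y$ and $u$ from the lemma. In both cases $XM\subset M'$. Also
$YM'\subset M$: in the first case because $YXM=u(T)M\subset M$, and in the
second because $XYM'=u(T')M'\subset M'$. So $X$ and $Y$ give intertwining
maps
\[
\hil\rightleftarrows\hil',\qquad M\rightleftarrows M',\qquad
\hil/M\rightleftarrows\hil'/M' .
\]
In each pair, both composites have the form $u(R)$ with $\theta_0(R)=0$,
and are quasiaffinities by Theorem \ref{calculus}. Hence all six maps are
quasiaffinities, which proves the three assertions.
\end{proof}

\section{Jordan models of the canonical spaces}
Call a triple $(\phi_0,\phi_1,\rho)$ of inner functions \textit{admissible}
if
\[
\phi_1\mid\phi_0\mid\gamma\phi_1\qquad\text{and}\qquad
\phi_1\mid\rho\mid\theta_1 .
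\]
For such a triple, define
\[
L(\phi_0,\phi_1,\rho)=\{(\phi_0h,\ \phi_1h+\rho k):h,k\in H^2\}.
\]

\begin{proposition}\label{models}
Let $(\phi_0,\phi_1,\rho)$ be admissible. Then $L=L(\phi_0,\phi_1,\rho)$ is
closed, shift-invariant and contains $\kil_0$. Put
$N=N(\phi_0,\phi_1,\rho)=L/\kil_0$. The Jordan models of $J|N$ and
$J_{N^\perp}$ are $S(\alpha_0)\oplus S(\alpha_1)$ and
$S(\beta_0)\oplus S(\beta_1)$ respectively, where
\[
\alpha_0=\theta_0/\phi_0,\qquad \alpha_1=\theta_1/\rho,\qquad
\beta_0=\rho\phi_0/\phi_1,\qquad \beta_1=\phi_1 .
\]
\end{proposition}
\begin{proof}
By admissibility these four functions are inner, with
$\alpha_1\mid(\theta_1/\phi_1)\mid\alpha_0$ and $\beta_1\mid\beta_0$. So
both direct sums are Jordan operators.

The map $W(h,k)=(\phi_0h,\phi_1h+\rho k)$ is bounded below and commutes
with the shift. Thus $L$ is closed and invariant, and $W:\kil\to L$ is an
isomorphism. The formula
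\[
W(\alpha_0h,\alpha_1k)=\Bigl(\theta_0h,\
\theta_1\bigl(k+\tfrac{\gamma\phi_1}{\phi_0}h\bigr)\Bigr)
\]
shows that $W$ maps $\alpha_0H^2\oplus\alpha_1H^2$ onto $\kil_0$. Hence
$\kil_0\subset L$, and $J|N$ is similar to $S(\alpha_0)\oplus S(\alpha_1)$.

The map $V(f,g)=(f-(\phi_0/\phi_1)g,\,g)$ is invertible on $\kil$ and
commutes with the shift. The formula
\[
VW(h,k)=\Bigl(-\beta_0k,\ \beta_1\bigl(h+\tfrac{\rho}{\phi_1}k\bigr)\Bigr)
\]
shows that $V$ maps $L$ onto $\beta_0H^2\oplus\beta_1H^2$. Hence
$J_{N^\perp}$, which is multiplication by $z$ on $\kil/L$, is similar to
$S(\beta_0)\oplus S(\beta_1)$.
\end{proof}

\section{Classification theorem}
It remains to bring an arbitrary invariant subspace into the form just
studied.

\begin{proposition}\label{reduction}
For every invariant subspace $M$ of $J$, there are a quasiaffinity $X$
commuting with $J$ and an admissible triple such that
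$X^{-1}M=N(\phi_0,\phi_1,\rho)$.
\end{proposition}
\begin{proof}
Write $M=L_0/\kil_0$. By Theorem \ref{lax}, $L_0$ is the range of a matrix
in $M_2(H^\infty)$. Neither row vanishes, because $\kil_0\subset L_0$.
Factoring out the greatest common inner divisor of each row, we get
\[
L_0=\begin{pmatrix}\sigma_0f_1&\sigma_0f_2\\
\sigma_1g_1&\sigma_1g_2\end{pmatrix}\kil,\qquad
f_1\wedge f_2=g_1\wedge g_2=1,
\]
with $\sigma_0,\sigma_1$ inner. By Lemma \ref{generic}, there is $r\in\C$
such that $f=f_1+rf_2$ and $g=g_1+rg_2$ are both regular. Then
\begin{equation}\label{first}
(\sigma_0f,\sigma_1g)\in L_0\subset\sigma_0H^2\oplus\sigma_1H^2 ,
\end{equation}
and $\sigma_j\mid\theta_j$ since $\kil_0\subset L_0$.

Put $\phi_0=\sigma_0\wedge\gamma\sigma_1$ and
$\phi_1=\sigma_0\wedge\sigma_1$. Then $\phi_1\mid\phi_0\mid\gamma\phi_1$,
and both functions divide $\theta_0$. For $t\in\C$ consider
\[
p=\frac{\sigma_0}{\phi_0}f+t\,\frac{\gamma\sigma_1}{\phi_0}g,\qquad
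q=\frac{\sigma_1}{\phi_1}g+t\,\frac{\sigma_0}{\phi_1}f .
\]
In each sum the two fractions are relatively prime inner functions, while
$f$ and $g$ are regular. So Lemma \ref{generic} applies to both, and we can
fix $t$ with $|t|<1$ such that $p$ and $q$ are regular. The matrix
\[
U=\begin{pmatrix}1&t\gamma\\t&1\end{pmatrix}
\]
is invertible in $\A$, because $\det U=1-t^2\gamma$ is invertible in
$H^\infty$. Applying $U$ to \eqref{first} gives
\[
(\phi_0p,\phi_1q)\in UL_0\subset\phi_0H^2\oplus\phi_1H^2 .
\]

Let $G=U^{-1}\left(\begin{smallmatrix}p&0\\0&q\end{smallmatrix}\right)\in\A$.
Its determinant is regular, so $X=\widehat G$ is a quasiaffinity commuting
with $J$. We have $X^{-1}M=L/\kil_0$, where
\[
L=\{(h,k)\in\kil:(ph,qk)\in UL_0\}
\]
is closed, shift-invariant and contains $\kil_0$. Cancelling the regular
factors $p$ and $q$, we find
\begin{equation}\label{second}
(\phi_0,\phi_1)\in L\subset\phi_0H^2\oplus\phi_1H^2 .
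\end{equation}

Polynomials are dense in $H^2$, so $L$ contains $(\phi_0h,\phi_1h)$ for
every $h\in H^2$. By \eqref{second}, each element of $L$ is such a vector
plus an element of $L\cap(0\oplus H^2)$. By Beurling's theorem, this
intersection is $0\oplus\rho H^2$ for an inner function $\rho$. Here
$\rho\mid\theta_1$ because $\kil_0\subset L$, and $\phi_1\mid\rho$ by
\eqref{second}. Thus $(\phi_0,\phi_1,\rho)$ is admissible and
$L=L(\phi_0,\phi_1,\rho)$.
\end{proof}

The canonical form follows at once.

\begin{theorem}\label{canonical}
Let $T$ be of class $C_0$ with Jordan model
$J=S(\theta_0)\oplus S(\theta_1)$, and let $M$ be invariant for $T$. Then
the Jordan models of $T|M$ and $T_{M^\perp}$ have the forms
$S(\alpha_0)\oplus S(\alpha_1)$ and $S(\beta_0)\oplus S(\beta_1)$, and
\[
M\sim N(\theta_0/\alpha_0,\ \beta_1,\ \theta_1/\alpha_1).
\]
The space on the right is the invariant subspace of $J$ generated by the
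classes of $(\theta_0/\alpha_0,\beta_1)$ and $(0,\theta_1/\alpha_1)$.
\end{theorem}
\begin{proof}
Let $A$ be a quasiaffinity with $AJ=TA$. Proposition \ref{reduction},
applied to $A^{-1}M$, gives a quasiaffinity $X$ commuting with $J$ such that
$(AX)^{-1}M=N$, where $N=N(\phi_0,\phi_1,\rho)$. By Proposition
\ref{transfer}, we have $N\sim M$, $J|N\sim T|M$ and
$J_{N^\perp}\sim T_{M^\perp}$. Proposition \ref{models} and the uniqueness
of Jordan models now give $\phi_0=\theta_0/\alpha_0$, $\phi_1=\beta_1$ and
$\rho=\theta_1/\alpha_1$. The last assertion is clear from the definition
of $L(\phi_0,\phi_1,\rho)$.
\end{proof}

Our normalization of inner functions plays no role here: other unimodular
constants only move the canonical space by a diagonal unitary commuting
with $J$. We conclude with the main theorem.

\begin{theorem}\label{classification}
Suppose that $T$ is of class $C_0$ and has multiplicity at most two. Two
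invariant subspaces $M$ and $M'$ of $T$ are quasisimilar if and only if
$T|M\sim T|M'$ and $T_{M^\perp}\sim T_{M'^\perp}$.
\end{theorem}
\begin{proof}
By Theorem \ref{jordan}, we may take $J$ to be the Jordan model of $T$. If
$M\sim M'$, then $M'=\ol{XM}$ for a quasiaffinity $X$ commuting with $T$,
and Proposition \ref{transfer} gives both relations. Conversely, if both
relations hold, then $M$ and $M'$ determine the same functions
$\alpha_0,\alpha_1,\beta_0,\beta_1$. By Theorem \ref{canonical}, they are
quasisimilar to the same subspace, and hence to each other.
\end{proof}

\end{document}
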